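\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\Crit{\mathit{Crit}}
\def\C{{\mathbb C}}
\def\PP{{\mathcal P}}
\def\RR{{\mathcal R}}
\def\al{\alpha}
\def\ga{\gamma}
\def\de{\delta}
\def\vep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\La{\Lambda}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Slowly recurrent Collet--Eckmann maps]{A short proof of the density theorem for slowly recurrent Collet--Eckmann maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
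M. Aspenberg proved that a slowly recurrent rational Collet--Eckmann map whose Julia set is the whole sphere is a Lebesgue density point of Collet--Eckmann maps in every non-degenerate real analytic family. We give a short proof. The inductive construction of parameter partitions is replaced by an exponential moment estimate on dyadic intervals and a telescoping inequality along a single orbit. The proof also gives a power bound for the measure of the exceptional parameters.
\end{abstract}

\maketitle

\section{Introduction}

In the early 1980s, P. Collet and J.-P. Eckmann singled out exponential growth of the derivative along critical orbits as a source of chaos for interval maps \cite{CE}. In the real quadratic family, M. Jakobson \cite{J} found a positive measure set of parameters with an absolutely continuous invariant measure, and M. Benedicks and L. Carleson \cite{BC1,BC2} found one on which the exponential growth holds. M. Tsujii \cite{T} showed that an interval map with this growth and weak critical recurrence is a density point of such growth in transversal families. B. Gao and W. Shen \cite{GaS} later weakened his hypothesis to a summability condition.

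For rational maps, the counterpart of Jakobson's theorem is due to M. Rees \cite{R}, and that of the Benedicks--Carleson theorem to M. Aspenberg \cite{A1}. In \cite{A2}, Aspenberg proved a density theorem at every slowly recurrent Collet--Eckmann map with empty Fatou set. When the Fatou set is non-empty, it is the hyperbolic maps that have full density \cite{ABC}. Our purpose is to give a simpler proof of the theorem of \cite{A2}.

Distances and norms of derivatives refer to the spherical metric. We write $\RR_d$ for the space of rational maps of degree $d\ge2$, and $\Crit$ and $J(f)$ for the critical set and the Julia set of $f$.

\begin{Def}
A non-hyperbolic map $f\in\RR_d$ with no parabolic cycle is \emph{Collet--Eckmann} (CE) if there are $C,\ga_0>0$ with
\[
|Df^n(f(c))|\ge Ce^{\ga_0n},\qquad n\ge0,
\]
for every critical point $c\in J(f)$ whose orbit meets no further critical point. It is \emph{slowly recurrent} if for every $\al>0$ there is $C>0$ with
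\begin{equation}\label{SR}
\dist(f^n(c),\Crit\cap J(f))\ge Ce^{-\al n},\qquad n\ge1,\quad c\in\Crit\cap J(f).
\end{equation}
\end{Def}

If $J(f)=\hat\C$, then \eqref{SR} forbids one critical point to land on another, so the growth condition holds at every critical value.

Let $f_a$ be a real analytic family in $\RR_d$ with $f_0=f$. We call it \emph{non-degenerate} if its critical points, listed with multiplicity, are given by analytic functions $c_1(a),\dots,c_{2d-2}(a)$, and the critical values $v_l(a)=f_a(c_l(a))$ satisfy
\begin{equation}\label{L}
L_l=\lim_{n\to\infty}\bigl(Df^n(v_l(0))\bigr)^{-1}\frac{\mathrm d}{\mathrm da}\Big|_{a=0}f_a^n(v_l(a))\ne0\qquad\text{for all }l.
\end{equation}
This is the condition of \cite{A2}, except that we do not need the multiplicities to be constant in $a$.

\begin{Main}\label{A}
Let $f\in\RR_d$ be a slowly recurrent CE map with $J(f)=\hat\C$, and let $f_a$ be a non-degenerate real analytic family with $f_0=f$. Then $0$ is a Lebesgue density point of the set of parameters for which $f_a$ is CE. More precisely, there are $C,\sigma>0$ such that, for small $\vep$, the map $f_a$ is CE for all $a\in(-\vep,\vep)$ outside a set of measure at most $C\vep^{1+\sigma}$.
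\end{Main}

Let $\La\subset\RR_d$ consist of the maps near $f$ that have the same number of critical points as $f$, with the same multiplicities. It is a complex manifold on which the critical points move holomorphically \cite{L1,LSS}, and it is open in $\RR_d$ when they are simple. As in \cite{A2}, Theorem \ref{A} and a transversality theorem of G. Levin give the following.

\begin{Main}\label{B}
A slowly recurrent CE map $f$ with $J(f)=\hat\C$ is a Lebesgue density point of CE maps in $\La$. The same holds modulo M\"obius conjugacy, that is, in any complex submanifold of $\La$ through $f$ transversal to the conjugacy class of $f$.
\end{Main}

The proof in \cite{A2} partitions the parameter interval by following the curves $a\mapsto f_a^n(v_l(a))$ through their returns to the critical set. It needs essential and inessential returns, bound periods for curves, a weak and a strong distortion lemma, escape times, a count of itineraries, and a comparison of the partitions belonging to different critical points. We use none of these. For a critical value $v$ we follow the sum
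\[
A_n=\sum_{j<n}\frac{|Df_a^j(v)|}{\dist(f_a^j(v),\Crit_a)}
\]
and prove two statements about the jumps of $\log A_n$. The first is that, for most parameters, the large jumps have a small total (Proposition \ref{LD}). Its proof uses the dyadic intervals of length about $1/A_n$ and does not mention returns. The second is that, for a single parameter, a small total keeps the derivative growing (Proposition \ref{step}). Its proof does not mention other parameters.

Several ingredients are borrowed. The use of $1/A_n$ as the scale of bounded distortion, in both phase and parameter, goes back to Tsujii \cite{T}, as does the plan of separating a pointwise argument from a measure estimate. It was adapted to rational maps in \cite{AGMV}. Gao and Shen \cite{GaS} measure the depth of a return by essentially our jump, and their paper and Tsujii's are the closest to this one in method. Bound and free periods, and the use of an exponential moment, come from \cite{BC1,BC2}. Obtaining free expansion from shrinking preimages follows \cite{PRS,A2}, and the comparison of parameter and phase derivatives is the usual one \cite{T,A2}. What we add is the dyadic filtration of Section \ref{s-LD} and the inequality \eqref{tele}, which together replace the combinatorics of returns. Besides classical facts, Theorem \ref{A} relies on one quoted result, Theorem \ref{shrink}, which concerns the unperturbed map alone.

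\begin{Rem}
We use \eqref{SR} only for exponents at least $\eta\chi/(8\Ga)$, in the notation of \eqref{const}. So one small exponent, depending on $f$, is enough, as was also observed in \cite{A2}.
\end{Rem}

\section{Definitions and a distortion lemma}

Fix $f$ and $f_a$ as in Theorem \ref{A}. The family and its critical points extend holomorphically to a small complex disc of parameters. Let $\Crit_a$ be the critical set of $f_a$, and fix $\Ga\ge1$ with $|Df_a|\le e^\Ga$. The letter $C$ denotes positive constants which may change from line to line. They never depend on the point, the parameter, the number of iterates, or the numbers $\de$ and $\vep$ below. We write $x\sim_\ka y$ if $1/\ka\le x/y\le\ka$.

For a parameter $a$ and a point $x$, put $x_j=f_a^j(x)$ and
\[
D_j=|Df_a^j(x)|,\qquad d_j=\dist(x_j,\Crit_a),\qquad A_n=\sum_{j=0}^{n-1}\frac{D_j}{d_j},
\]
with $A_n=\infty$ if $d_j=0$ for some $j<n$. We write $D_j(a,x)$, and so on, when the arguments are needed. By the chain rule, and since $d_j\le\pi$,
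\begin{equation}\label{cocycle}
A_{n+m}(a,x)=A_n+D_nA_m(a,x_n),\qquad D_n\le\pi e^\Ga A_n\quad(n\ge1).
\end{equation}

Factoring the Jacobian of a homogeneous lift of $f_a$ gives
\[
|Df_a(x)|=H(a,x)\prod_{l=1}^{2d-2}[x,c_l(a)],
\]
where $[\cdot,\cdot]$ is the chordal distance and $H$ is smooth and positive. This has two consequences. First, put $K=2d-1$ and let $c$ be a critical point nearest to $x$. Then
\begin{equation}\label{local}
C^{-1}d_0^{K-1}\le|Df_a(x)|\le Cd_0,\qquad \dist(f_a(x),f_a(c))\le Cd_0|Df_a(x)|.
\end{equation}
The last inequality holds because $\dist(z,c_l(a))\le2\dist(x,c_l(a))$ for all $l$ and all $z$ on a shortest arc from $x$ to $c$. Second, there is $C_1\ge1$ such that, if $s=\dist(x,y)+|a-b|\le d_0/C_1$, then
\begin{gather}
\Bigl|\log\frac{|Df_b(y)|}{|Df_a(x)|}\Bigr|+\Bigl|\log\frac{d_0(b,y)}{d_0}\Bigr|\le\frac{C_1s}{d_0},\label{one1}\\
\dist(f_a(x),f_b(y))+|a-b|\le e^{C_1s/d_0}|Df_a(x)|\,s+C_1|a-b|.\label{one2}
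\end{gather}
For \eqref{one2}, apply \eqref{one1} with parameter $a$ along a shortest arc from $x$ to $y$, and then change the parameter.

The next lemma is the only distortion estimate of this kind that we need.

\begin{Lem}\label{dist}
There is $\ka>0$ with the following property. Suppose that $n\ge1$, $A_n=A_n(a,x)<\infty$, and
\[
h:=\dist(x,y)+|a-b|\sum_{j=0}^n\frac1{D_j}\le\frac\ka{A_n}.
\]
Then $\dist(x_j,f_b^j(y))\le ChD_j$ and $D_j(b,y)\sim_2D_j$ for $j\le n$, and $d_j(b,y)\sim_2d_j$ for $j<n$. In particular, $A_n(b,y)\sim_4A_n$.
\end{Lem}

\begin{proof}
Let $\ka=(\log2)/(2C_1^2)$ and $s_j=\dist(x_j,f_b^j(y))+|a-b|$. We show by induction that $s_j\le2C_1hD_j$, which is clear for $j=0$. If it holds up to some $j<n$, then
\begin{equation}\label{sum}
\sum_{i\le j}\frac{C_1s_i}{d_i}\le2C_1^2hA_n\le\log2.
\end{equation}
So \eqref{one2} applies at all times $i\le j$ and gives
\[
\frac{s_{i+1}}{D_{i+1}}\le e^{C_1s_i/d_i}\frac{s_i}{D_i}+\frac{C_1|a-b|}{D_{i+1}}.
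\]
Iterating and using \eqref{sum}, we get $s_{j+1}/D_{j+1}\le2C_1h$. The other claims follow from \eqref{one1} and \eqref{sum}.
\end{proof}

\section{Expansion during free periods}

We quote the exponential shrinking of preimages. It follows from \cite{PR}, where CE maps are shown to be topologically Collet--Eckmann, and the Main Theorem of \cite{PRS}; see also \cite{GS}.

\begin{Thm}\label{shrink}
For a CE map $f$ there are $\la>1$ and $0<\rho_0\le1$ such that, for all $x\in J(f)$ and $m\ge1$, every component of $f^{-m}(B(x,\rho_0))$ has diameter at most $\la^{-m}$.
\end{Thm}

We now fix the exponents
\begin{equation}\label{const}
\chi=\min\bigl(\ga_0,\tfrac13\log\la\bigr),\qquad\ga=\frac\chi2,\qquad\al=\frac\ga{10K},\qquad\eta=\frac{\al\ga}{16K\Ga}.
\end{equation}
Note that $\eta\le\al\le\chi\le\Ga$. Three more numbers will be chosen later, in this order: a large $T$, a small $\de$, and a small $\vep$.

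\begin{Lem}\label{free}
For every small $\de>0$ there is $C_\de\ge1$ such that the following holds when $|a|$ is small enough, depending on $\de$. Suppose that $d_j\ge\de$ for $0\le j<t$. Then
\begin{itemize}
\item[i)] $D_t\ge C_\de^{-1}e^{2\chi t}$;
\item[ii)] if also $d_t<\de$, then $D_t\ge\de^{1/10}e^{\chi t}$ and $A_t\le\de^{-1/10}D_t$.
\end{itemize}
\end{Lem}

\begin{proof}
We may assume $t\ge1$. First take $a=0$, with the weaker hypotheses $d_j\ge\de/2$ for $j<t$ and, in case ii), $d_t\le2\de$. For $\rho\le\rho_0$ and $1\le m\le t$, let $W_m$ be the component of $f^{-m}(B(x_t,\rho))$ containing $x_{t-m}$. Let $M$ be the least integer with $\la^{-M}<\de/2$. We claim that no $W_m$ contains a critical point if
\[
\rho=\rho_1:=\rho_0e^{-\Ga M},\qquad\text{or, in case ii), if}\qquad\rho=\rho_2:=\de^{1/20}.
\]
Indeed, $f^M$ maps $B(x_t,\rho_1)$ into $B(x_{t+M},\rho_0)$, so for the first radius $\diam W_m\le\la^{-m-M}<d_{t-m}$. For the second radius, a critical point $c\in W_m$ would give $\la^{-m}\ge\de/2$ and $\dist(f^m(c),\Crit)\le\de^{1/20}+2\de$. But \eqref{SR} with exponent $(\log\la)/40$ bounds this distance below by $C^{-1}\de^{1/40}$, a contradiction for small $\de$.

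Hence $f^m\colon W_m\to B(x_t,\rho)$ is conformal. Both domains lie in spherical discs of radius $1$, so Koebe's one-quarter theorem shows that $W_m$ contains the disc about $x_{t-m}$ of radius $\rho/(C|Df^m(x_{t-m})|)$. This radius is therefore at most $\min(\la^{-m},d_{t-m})$. It follows that
\begin{equation}\label{koebe1}
D_t\ge\rho\la^t/C
\end{equation}
and
\begin{equation}\label{koebe2}
\frac{A_t}{D_t}=\sum_{m=1}^t\frac1{d_{t-m}|Df^m(x_{t-m})|}\le\frac C\rho\sum_{m\ge1}\min\Bigl(1,\frac{2\la^{-m}}\de\Bigr)\le\frac{C\log(1/\de)}\rho.
\end{equation}

Now we perturb. Given any bound on $t$, uniform continuity shows that \eqref{koebe1} and the bound \eqref{koebe2} on $A_t/D_t$ remain true for small $|a|$, under the hypotheses of the lemma and with $C$ doubled. With this $C$, put $C_\de=C/\rho_1$ and choose $N$ with $\la^N\ge C_\de e^{2\chi N}$. Cutting the orbit into blocks of length $N$ and one shorter block proves i).

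Next choose $N'$ with $\sum_{m>N'}e^{-\chi m}\le\de/C_\de$. For $t\le N'$, statement ii) follows from \eqref{koebe1} and \eqref{koebe2} with $\rho=\de^{1/20}$. For $t>N'$, statement i) gives $D_t\ge e^{\chi t}$. It also shows that, in the sum expressing $A_t/D_t$, the terms with $m>N'$ add up to at most $1$. The other terms form the same sum for the point $x_{t-N'}$ and the time $N'$. Thus $A_t/D_t\le1+C\de^{-1/20}\log(1/\de)\le\de^{-1/10}$.
\end{proof}

\section{Parameter and phase derivatives}

Once an index $l$ is fixed, we put $v(a)=v_l(a)$ and $\xi_n(a)=f_a^n(v(a))$, and we write $D_n(a)$, $d_n(a)$, $A_n(a)$ for the quantities attached to $(a,v(a))$. By the hypotheses on $f$, there is $C_0\in(0,1)$ such that, for all $l$ and $n\ge0$,
\begin{equation}\label{f0}
D_n(0)\ge2C_0e^{\chi n},\qquad d_n(0)\ge2C_0e^{-\al n}.
\end{equation}

\begin{Def}
Let $\om=[-\vep,\vep)$. The set $G_n$ consists of those $a\in\om$ for which, for every $l$,
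\[
D_j(a)\ge C_0e^{\ga j}\quad(0\le j\le n),\qquad d_j(a)\ge C_0e^{-\al j}\quad(0\le j<n).
\]
\end{Def}

Thus $\om=G_0\supset G_1\supset\cdots$, and $0\in G_n$ for all $n$. Our goal is to show that $\bigcap_nG_n$ fills most of $\om$.

\begin{Lem}\label{param}
There are $n_0\ge1$ and $\ka_1\in(0,1)$ such that the following holds for small $\vep$ and every $l$. Let $n\ge n_0$, $a\in G_n$, and $I=\{b\in\om:|b-a|\le\ka_1/A_n(a)\}$. Then
\begin{itemize}
\item[i)] $A_n(b)\le4A_n(a)$ for $b\in I$;
\item[ii)] for every $y>0$, the set $\{b\in I:d_n(b)\le yD_n(b)\}$ can be covered by at most $C$ intervals of length $y$.
\end{itemize}
\end{Lem}

\begin{proof}
By the chain rule, $\xi_n'(a)=Df_a^n(v(a))\,L(n,a)$, where
\begin{equation}\label{series}
L(n,a)=v'(a)+\sum_{j=1}^n\bigl(Df_a^j(v(a))\bigr)^{-1}(\partial_af_a)(\xi_{j-1}(a)).
\end{equation}
For $a\in G_n$ the $j$th term has norm at most $Ce^{-\ga j}$. Choose $n_1$ such that these bounds, summed over $j>n_1$, give at most $|L_l|/4$. Then $|L(n_1,0)|\ge3|L_l|/4$, and by continuity $|L(n_1,a)|\ge|L_l|/2$ on $\om$ if $\vep$ is small. So, for $n\ge n_1$ and $a\in G_n$,
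\begin{equation}\label{trans}
|\xi_n'(a)|\ge\tfrac14|L_l|\,D_n(a).
\end{equation}

Write $D=D_n(a)$. It is large if $n_0\ge n_1$ is large, and then so is $A_n(a)$, by \eqref{cocycle}. Since $\sum_{j\le n}1/D_j(a)\le C$, Lemma \ref{dist} applies to $(a,v(a))$ and $(b,v(b))$ with $h\le C|b-a|$, for all complex $b$ with $|b-a|\le R:=\ka_2/A_n(a)$. Here $\ka_2$ is a small constant. On this disc we obtain i), as well as
\[
D_n(b)\sim_2D,\qquad\dist(\xi_n(b),\xi_n(a))\le CDR.
\]
By \eqref{cocycle} we may choose $\ka_2$ so that $CDR\le1$. Rotate the sphere so that $\xi_n(a)=0$. Then $\xi_n$ is a holomorphic function bounded by $CDR$ on the disc, and Cauchy's estimate gives $|\xi_n''|\le CD/R$ for $|b-a|\le R/2$. In view of \eqref{trans}, if $\ka_1/\ka_2$ is a small enough constant, then $|\xi_n'(b)-\xi_n'(a)|\le|\xi_n'(a)|/2$ on $I$. Hence
\[
\dist(\xi_n(b),\xi_n(b'))\ge D|b-b'|/C,\qquad b,b'\in I.
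\]
Suppose that $b$ and $b'$ belong to the set in ii), and that the critical points nearest to $\xi_n(b)$ and $\xi_n(b')$ have the same index. Then $D|b-b'|/C\le4yD+C|b-b'|$. As $D$ is large, $|b-b'|\le Cy$. There are $2d-2$ indices, so ii) follows.
\end{proof}

\section{Expansion during bound periods}

An orbit that passes close to a critical point goes on to follow the orbit of the critical value. We let it do so until the derivative reaches a prescribed size.

\begin{Lem}\label{bound}
There is $r_0$ with the following property. Let $a\in G_n$ and $\dist(x,\Crit_a)=e^{-r}$, where $r_0\le r\le\ga n/K$. Then there is an integer $q$ with
\[
1\le q\le Kr/\ga,\qquad D_q(a,x)\ge e^{3r/4},\qquad A_q(a,x)\le2e^r.
\]
\end{Lem}

\begin{proof}
Let $v$ be the image of a critical point nearest to $x$, and put $E=|Df_a(x)|$. Let $p$ be the least integer with $E\,D_p(a,v)\ge e^{4r/5}$. By \eqref{local}, $E\ge e^{-(K-1)r}/C$. Since $a\in G_n$, we get $1\le p\le Kr/\ga-1<n$ when $r$ is large. The minimality of $p$ and the choice of $\al$ give
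\[
E\,A_p(a,v)\le e^{4r/5}\sum_{j<p}C_0^{-1}e^{\al j}\le Ce^{9r/10}.
\]
By \eqref{local}, $\dist(f_a(x),v)\le CEe^{-r}$, so $\dist(f_a(x),v)A_p(a,v)\le Ce^{-r/10}\le\ka$. Thus Lemma \ref{dist} applies to $(a,v)$ and $(a,f_a(x))$. With $q=p+1$, it gives
\[
D_q(a,x)\ge\tfrac12e^{4r/5},\qquad A_q(a,x)\le e^r+4E\,A_p(a,v)\le e^r+Ce^{9r/10}.\qedhere
\]
\end{proof}

\subsection{The initial period}
In the same way, each critical orbit of $f_a$ begins by following a critical orbit of $f$. We put
\[
\hat A_n(a)=\vep^{-1}+A_n(a).
\]
The extra term accounts for the length of $\om$.

\begin{Lem}\label{start}
For small $\vep$ and each $l$ there is an integer $m=m_l\ge\frac1{2\Ga}\log\frac1\vep$ such that, for all $a\in\om$,
\[
D_j(a)\ge C_0e^{\chi j}\ \ (j\le m),\qquad d_j(a)\ge C_0e^{-\al j}\ \ (j<m),\qquad\hat A_m(a)\le e^{\eta m}D_m(a).
\]
\end{Lem}

\begin{proof}
Let $\theta=\eta/(4\Ga)<1/2$, and let $m$ be the least integer with $D_m(0)\ge\vep^{\theta-1}$. Then
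\[
\frac1{2\Ga}\log\frac1\vep\le m\le\frac1\chi\log\frac1\vep+C.
\]
By \eqref{SR} with exponent $\theta\chi/2$, we have $A_m(0)\le C\vep^{\theta-1}e^{\theta\chi m/2}\le C\vep^{\theta/2-1}$. So Lemma \ref{dist} applies to $(0,v(0))$ and $(a,v(a))$ with $h\le C\vep$, and the first two claims follow from \eqref{f0}. It also gives $\hat A_m(a)\le2/\vep$ and $D_m(a)\ge\vep^{\theta-1}/2$. The ratio of these is at most $4\vep^{-\theta}\le4e^{\eta m/2}\le e^{\eta m}$.
\end{proof}

\section{Large deviations for the jumps}\label{s-LD}

Fix $l$. For $T>0$ and $a\in G_n$, the total of the large jumps up to time $n$ is
\[
S_n(a)=\sum_{j=0}^n\Bigl(\log\frac{\hat A_{j+1}(a)}{\hat A_j(a)}-T\Bigr)^+.
\]
It is infinite exactly when $d_n(a)=0$.

\begin{Prop}\label{LD}
There is $T>0$ such that, for all small $\vep$, all $l$ and all $n\ge1$,
\[
\bigl|\{a\in G_n:S_n(a)>\eta n\}\bigr|\le2\vep e^{-\eta n/4}.
\]
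\end{Prop}

\begin{proof}
The relations $\xi_j(a)=c_i(a)$ are analytic and fail at $a=0$. So each $A_n$ is finite and continuous off a finite subset of $\om$. We ignore these countably many parameters.

Call the half-open intervals obtained from $\om$ by repeated bisection dyadic. Let $I_n(a)$ be the largest dyadic interval $I\ni a$ with
\begin{equation}\label{adm}
|I|\sup_IA_n\le\ka_1.
\end{equation}
These intervals form a partition $\PP_n$ of $\om$, and $\PP_{n+1}$ refines $\PP_n$. For small $\vep$ we have $\PP_n=\{\om\}$ when $n\le n_0$. Put $X_n(a)=|I_n(a)|/|I_{n+1}(a)|$.

We always have $|I_n(a)|\hat A_n(a)\le3$. For $a\in G_n$ we also have $|I_n(a)|\hat A_n(a)\ge\ka_1/8$. This is clear if $I_n(a)=\om$. In the other case $n>n_0$, and if the inequality failed, the dyadic parent of $I_n(a)$ would satisfy \eqref{adm} by Lemma \ref{param} i). Hence
\begin{equation}\label{jump}
\hat A_{n+1}/\hat A_n\le(24/\ka_1)X_n\qquad\text{on }G_n.
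\end{equation}

The main point is that an interval $I\in\PP_n$ which meets $G_n$ contains only boundedly many elements of $\PP_{n+1}$ of each length. Equivalently,
\begin{equation}\label{tail}
\bigl|\{b\in I:X_n(b)=2^k\}\bigr|\le C2^{-k}|I|,\qquad k\ge0.
\end{equation}
To see this, we may assume that $n\ge n_0$ and $k\ge2$. Let $I'\subset I$ be an element of $\PP_{n+1}$ of length $y=2^{-k}|I|$. Its dyadic parent lies in $I$ and contains a point $b$ with $A_{n+1}(b)>\ka_1/(2y)$, while $A_n(b)\le\ka_1/|I|\le\ka_1/(4y)$. Subtracting, we get $d_n(b)\le(4y/\ka_1)D_n(b)$. By \eqref{adm}, Lemma \ref{param} ii) at any point of $I\cap G_n$ applies to all of $I$. So all such points $b$ lie in at most $C$ intervals of length $4y/\ka_1$. Each $I'$ lies within distance $2y$ of one of them, which proves \eqref{tail}.

Let $Y_n=\max(1,X_n/M)^{1/2}$, where $M$ is a large constant. By \eqref{tail}, for $I$ as above,
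\[
\frac1{|I|}\int_IY_n\le1+C\sum_{2^k>M}2^{-k}(2^k/M)^{1/2}\le1+\frac CM\le e^{\eta/8}.
\]
Let $E_n$ be the union of the elements of $\PP_n$ that meet $G_n$. Then $E_n\subset E_{n-1}$, and $Y_0\cdots Y_{n-1}$ is constant on each element of $\PP_n$. Therefore
\[
\int_{E_n}Y_0\cdots Y_n\le e^{\eta/8}\int_{E_{n-1}}Y_0\cdots Y_{n-1}\le\dots\le2\vep e^{\eta(n+1)/8}.
\]
Take $T=\log(24M/\ka_1)$. By \eqref{jump}, $e^{S_n/2}\le Y_0\cdots Y_n$ on $G_n$, and Markov's inequality finishes the proof.
\end{proof}

\section{Conclusion and proof of the main theorems}

Fix $T$ as in Proposition \ref{LD}. Then fix $\de=e^{-\De}$ so small that Lemma \ref{free} holds, $\De\ge r_0$, and
\begin{equation}\label{delta}
\De/10+T+\log(2+2\pi e^\Ga)\le\De/4.
\end{equation}

\begin{Prop}\label{step}
Let $\vep$ be small and fix $l$. If $n\ge m_l$, $a\in G_n$ and $S_n(a)\le\eta n$, then
\[
D_{n+1}(a)\ge C_0e^{\ga(n+1)}\qquad\text{and}\qquad d_n(a)\ge C_0e^{-\al n}.
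\]
\end{Prop}

\begin{proof}
We drop $a$ from the notation, and put $m=m_l$ and $u_j=\log(\hat A_j/D_j)$. We shall cut the orbit after time $m$ into free periods $[t_i,\nu_i)$ and bound periods $[\nu_i,t_{i+1})$. Each bound period begins with a return $d_{\nu_i}=e^{-r_i}<\de$. Let $\tau_i$ denote the term of $S_n$ with index $\nu_i$. Along the way we prove that
\begin{equation}\label{tele}
u_{t_i}+\frac12\sum_{k<i}r_k\le u_m+\sum_{k<i}\tau_k.
\end{equation}

Start with $t_1=m$, and suppose that $t_i$ has been defined and satisfies \eqref{tele}. If there is no $j\in[t_i,n]$ with $d_j<\de$, we stop. Otherwise let $\nu_i$ be the first such $j$. Its depth $r_i>\De$ is finite, because $S_n$ is. By Lemma \ref{free} ii) and \eqref{cocycle},
\[
\frac{\hat A_{\nu_i}}{D_{\nu_i}}\le\frac{\hat A_{t_i}}{D_{\nu_i}}+\de^{-1/10}\le\de^{-1/10}(e^{u_{t_i}}+1)\le(1+\pi e^\Ga)\,\de^{-1/10}e^{u_{t_i}}.
\]
Moreover,
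\[
\hat A_{\nu_i}+e^{r_i}D_{\nu_i}=\hat A_{\nu_i+1}\le e^{T+\tau_i}\hat A_{\nu_i}.
\]
Together with \eqref{delta}, these give
\begin{equation}\label{key}
r_i\le\log\frac{2\hat A_{\nu_i+1}}{D_{\nu_i}}\le u_{t_i}+\tau_i+\frac{r_i}4.
\end{equation}
In particular $r_i/2\le u_{t_i}+\tau_i$. So, by \eqref{tele} and Lemma \ref{start},
\begin{equation}\label{total}
\sum_{k\le i}r_k\le2(u_m+S_n)\le4\eta n.
\end{equation}
As $4\eta\le\ga/K$, Lemma \ref{bound} applies to the point $\xi_{\nu_i}$ and provides an integer $q_i$. Put $t_{i+1}=\nu_i+q_i$. Then
\[
\hat A_{t_{i+1}}\le\hat A_{\nu_i}+2e^{r_i}D_{\nu_i}\le2\hat A_{\nu_i+1},\qquad D_{t_{i+1}}\ge e^{3r_i/4}D_{\nu_i}.
\]
By \eqref{key}, $u_{t_{i+1}}\le u_{t_i}+\tau_i-r_i/2$. This proves \eqref{tele} for $i+1$.

Let $t$ be the last of the times $t_i$. By \eqref{total}, the total length of the bound periods is
\[
Q=\sum_iq_i\le\frac K\ga\,4\eta n=\frac{\al n}{4\Ga}.
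\]
Lemmas \ref{free} and \ref{bound} give $D_{t_{i+1}}/D_{t_i}\ge\de^{1/10}e^{3r_i/4}e^{\chi(\nu_i-t_i)}\ge e^{\chi(\nu_i-t_i)}$. Since $D_m\ge C_0e^{\chi m}$, it follows that $D_t\ge C_0e^{\chi(t-Q)}$.

If $t\le n$, then $d_j\ge\de$ for $t\le j\le n$, and Lemma \ref{free} i) gives $D_{n+1}\ge C_\de^{-1}e^{\chi(n+1-t)}D_t$. If $t>n$, then $n$ lies in the last bound period, so $D_{n+1}\ge e^{-\Ga Q}D_t$. The derivative over that period is at least $1$, and it is a product of at most $Q$ factors, each at most $e^\Ga$. Hence $|Df_a(\xi_n)|\ge e^{-\Ga Q}$, and $d_n\ge e^{-\Ga Q}/C$ by \eqref{local}. In both cases,
\[
D_{n+1}\ge C_0C_\de^{-1}e^{\chi(n+1)-\al n/2},\qquad d_n\ge\min(\de,e^{-\al n/4}/C).
\]
This suffices, because $\chi-\al/2>\ga$, and $n\ge m$ is as large as we wish when $\vep$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $a\in G_n\setminus G_{n+1}$. For some $l$, one of the two inequalities in Proposition \ref{step} fails. For this $l$ we have $n\ge m_l$ by Lemma \ref{start}, and hence $S_n(a)>\eta n$. By Proposition \ref{LD},
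\[
\Bigl|\om\setminus\bigcap_nG_n\Bigr|\le\sum_l\sum_{n\ge m_l}2\vep e^{-\eta n/4}\le C\vep^{1+\eta/(8\Ga)}.
\]
For $a\in\bigcap_nG_n$, the derivative grows exponentially at every critical value. So all critical points lie in $J(f_a)$. Hence $f_a$ is not hyperbolic and has no parabolic cycle, and it is CE.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{series}, each $L_l$ is a linear functional of the tangent vector to the family at $f$. We claim that it does not vanish identically on $T_f\La$.

Suppose first that $f$ is not a flexible Latt\`es map. Levin's theorem \cite[Theorem 1 and Corollary 2.1(8)]{L2}, which extends \cite{L1}, states that if such a map has $\sum_n|Df^n(f(c))|^{-1}<\infty$ for all critical points $c\in J(f)$, then the functionals belonging to the distinct critical points in $J(f)$ are linearly independent on $T_f\La$. This gives the claim.

A flexible Latt\`es map is the quotient by $z\mapsto-z$ of a torus map $z\mapsto kz+b$, with $k$ an integer and $2b=0$. Its critical values are images of $2$-torsion points, on which the torus map is constant or is the translation by $b$. So the orbit of a critical value $v$ has at most two points. Take a holomorphic vector field $V$ on $\hat\C$ with $V(v)\ne0$ which vanishes at the other point, if there is one. Let $M_a$ be its flow. For the family $M_a\circ f$, formula \eqref{series} gives $L_l=V(v)$ if $v$ is not periodic, and $L_l=V(v)/(1-\mu^{-1})$ if $v$ is periodic with multiplier $\mu$. This proves the claim.

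For a family of M\"obius conjugates of $f$ the derivatives $\xi_n'(0)$ are bounded, so $L_l=0$. Hence the claim also holds on every submanifold transversal to the conjugacy class.

In either space, take a holomorphic chart $w\mapsto f_w$ centred at $f$. For almost every unit vector $w$, the real analytic family $a\mapsto f_{aw}$ is non-degenerate. By Theorem \ref{A}, the proportion of $a\in(0,\vep)$ for which $f_{aw}$ is not CE tends to $0$ with $\vep$. Integration in polar coordinates and dominated convergence complete the proof.
\end{proof}

\end{document}
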